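\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage[utf8]{inputenc}

\newcommand{\kk}{\Bbbk}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[String topology of highly connected manifolds]{A short computation of the string topology of highly connected manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Berglund and B\"orjeson describing the loop product, the loop bracket and, in characteristic zero, the BV-operator of an $(n-1)$-connected closed manifold of dimension at most $3n-2$. The main tool is an elementary lemma about words that avoid a two-letter pattern. The proof also shows that derivations of degree zero contribute a scalar term to the bracket and to the BV-operator, which has to be added to the original statement.
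\end{abstract}

\maketitle

\section{Introduction}

By the work of Chas and Sullivan \cite{CS}, the shifted free loop space homology $H_{*+d}(LM)$ of a closed oriented $d$-manifold is a BV-algebra, and in particular a Gerstenhaber algebra. Berglund and B\"orjeson \cite[Theorem 1.1]{BB} computed this structure for a large class of highly connected manifolds. We give a shorter proof of their theorem, in the following form. Coefficients lie in a field $\kk$, of any characteristic unless we say otherwise.

\begin{theorem}\label{thm:main}
Let $M$ be a closed $(n-1)$-connected manifold of dimension $d\leq 3n-2$, where $n\geq 2$, and assume $\dim H^*(M)>4$. Let $x_1,\dots,x_r$ be a homogeneous basis of the indecomposables of $H^*(M)$, put $c_{ij}=\langle x_ix_j,[M]\rangle$, and let $(c^{-1}_{ij})$ be the inverse matrix.

\textup{(1)} The Pontryagin algebra $H_*(\Omega M)$ is
\[
U=\kk\langle u_1,\dots,u_r\rangle/(\omega),\qquad \omega=\sum_{i,j}(-1)^{|x_i|}c_{ji}u_iu_j,
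\]
where $|u_i|=|x_i|-1$ and the homology suspensions of the $u_i$ are dual to the $x_i$.

\textup{(2)} A derivation $\theta$ of $U$ of degree zero is linear in the generators, and its lift to the free algebra multiplies $\omega$ by a scalar $\lambda(\theta)$. Put $\lambda(\theta)=0$ in all other degrees. As a Gerstenhaber algebra,
\[
H_{*+d}(LM)\cong \kk\oplus s^{-1}\Der U/\ad U\oplus s^{-d}U/[U,U].
\]
The first summand is spanned by the unit. For $\theta,\eta\in\Der U/\ad U$ and $u,u'\in U/[U,U]$,
\begin{gather*}
s^{-1}\theta\bullet s^{-1}\eta=s^{-d}\sum_{i,j}(-1)^{|x_i|(|\eta|+|u_j|)}c_{ij}\,\theta(u_i)\eta(u_j),\\
s^{-1}\theta\bullet s^{-d}u=0,\qquad s^{-d}u\bullet s^{-d}u'=0,\qquad \{s^{-d}u,s^{-d}u'\}=0,\\
\{s^{-1}\theta,s^{-1}\eta\}=s^{-1}[\theta,\eta],\qquad
\{s^{-1}\theta,s^{-d}u\}=s^{-d}\big(\theta(u)-\lambda(\theta)u\big).
\end{gather*}

\textup{(3)} Let $\HH^2(m)$ be spanned by the $s^{-d}u$ with $u$ of weight (word length) $m$, and $\HH^1(m)$ by the $s^{-1}\theta$ with all $\theta(u_i)$ of weight $m-1$. For $m\geq 3$ there is an isomorphism $\HH^2(m)\cong\HH^1(m)$ of degree $+1$.

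\textup{(4)} In characteristic zero, the isomorphism in \textup{(2)} can be chosen so that the BV-operator satisfies $\Delta(1)=0$, $\Delta(s^{-1}\theta)=-\lambda(\theta)$ and
\[
\Delta(s^{-d}u_{i_1}\cdots u_{i_m})=s^{-1}\sum_{k,\ell}\pm\, c^{-1}_{i_k\ell}\;u_{i_{k+1}}\cdots u_{i_m}u_{i_1}\cdots u_{i_{k-1}}\frac{\partial}{\partial u_\ell},
\]
with the Koszul signs of \S\ref{sec:connes}. The map $\Delta\colon\HH^2(m)\to\HH^1(m)$ is bijective for $m\geq 3$.
\end{theorem}

The two terms involving $\lambda$ are absent from the statement in \cite{BB} (we refer throughout to the arXiv version). They only affect derivations of degree zero, but they cannot be dropped. Without them the formulas violate the Leibniz rule in every characteristic other than $2$; see Remark \ref{rem:euler}. In all other respects the statements agree.

The proof in \cite{BB} goes through the relation between formality, coformality and Koszul algebras, the perturbation lemma, a comparison of two dg Lie algebras, a theorem of B\o gvad on centers, and a snake lemma analysis of cyclic invariants. The last step is written out for $(n-1)$-connected $2n$-manifolds. We need none of these, and we treat all $M$ at once. We work in the Hochschild complex of $H^*(M)$ and make three observations.
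\begin{itemize}
\item The words avoiding $u_1u_2$ form a basis of $U$. The argument for this also computes the homology of the cobar construction, and the center and Hilbert series of $U$ can be read off from the basis.
\item The only term of the bracket that is not evident is multiplication by a central element of $U$, hence by a scalar.
\item Multiplication by the Euler derivation inverts $\Delta$, up to a scalar, in each weight $m\geq3$.
\end{itemize}

We keep several ideas from \cite{BB}: the degree count for formality, the choice of a class of square zero after extending scalars, the three-term complex and its Euler characteristic, and the use of derivations as cocycles. A form of \eqref{eq:euler} also appears there, though it is not used to prove bijectivity. The leading-word method is due to Bergman \cite{Be} and Anick \cite{An}. When the generators are even and $\omega$ is a sum of commutators, $U$ is a preprojective algebra. The Hochschild cohomology of such algebras, including the special role of the Euler derivation, was found by Crawley-Boevey, Etingof and Ginzburg \cite{CBEG} and by Schedler \cite{Sc}. Beben and Seeliger \cite{BS} obtained the additive structure for most $(n-1)$-connected $2n$-manifolds from the Serre spectral sequence.

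\begin{remark}\label{rem:input}
We pass from topology to algebra by the same general comparison theorems as \cite[Remark 1.4]{BB}. Let $M$ be any simply connected closed $d$-manifold, and write $HH^*(R)$ for $HH^*(R,R)$.

(I) Over any field there are isomorphisms of Gerstenhaber algebras
\[
H_{*+d}(LM)\cong HH^*(C_*(\Omega M))\cong HH^*(C^*(M)).
\]
The first is from Malm's thesis \cite{Ma} and the second from \cite{FMT}. The Gerstenhaber algebra $HH^*(R)$ is invariant under quasi-isomorphisms of dg algebras \cite{FMT}.

(II) In characteristic zero, let $A$ be a finite dimensional connected commutative dg model of $M$ satisfying Poincar\'e duality. Then $H_{*+d}(LM)\cong HH^*(A)$ as BV-algebras, where $\Delta$ is the transpose of Connes' operator \cite[Theorem 1, Propositions 1 and 2]{FT}.
\end{remark}

\subsection*{Conventions}
Gradings are homological, $s$ raises degrees by one, and the Koszul sign rule is in force. In particular, commutators, derivations and centers are graded. For a cohomology class $x$ we write $|x|$ for the cohomological degree, and we place $x$ in degree $-|x|$. The BV identity is
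\begin{equation}\label{eq:bv}
\{a,b\}=(-1)^{|a|}\big(\Delta(a\bullet b)-\Delta(a)\bullet b\big)-a\bullet\Delta(b).
\end{equation}
The algebra automorphism $a\mapsto(-1)^{|a|}a$ reverses the signs of both the bracket and $\Delta$, so their common overall sign is immaterial.

\section{Hochschild cohomology}\label{sec:hh}

This section recalls the standard operations on Hochschild cochains. Let $A=\kk\oplus\bar A$ be a finite dimensional graded commutative algebra, with $\bar A$ in cohomological degrees $\geq2$. Choose a homogeneous basis $a_1,\dots,a_N$ of $\bar A$.

The dual $\UU$ of the bar construction $BA$ is the free algebra on letters $z_i$ of degree $|a_i|-1$, dual to the $[a_i]$. Since $\UU$ has finite type, the normalized Hochschild cochains with the cup product form the algebra
\[
\Hom(BA,A)=\UU\otimes A.
\]
We write $wa$ for $w\otimes a$, and we let derivations of $\UU$ act on the first factor. Put $\tau=\sum_i z_ia_i$, an element of degree $-1$. The differential $\delta$ of $\UU$ is determined by
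\begin{equation}\label{eq:mc}
\delta(\tau)+\tau^2=0,
\end{equation}
and the Hochschild differential is $\delta+[\tau,-]$.

\subsection{The Gerstenhaber algebra structure}
Every element of $\UU\otimes\bar A$ equals $\theta(\tau)$ for a unique derivation $\theta$ of $\UU$. The Leibniz rule gives $[\tau,\theta(\tau)]=(-1)^{|\theta|}\theta(\tau^2)$, so by \eqref{eq:mc} the Hochschild differential of $\theta(\tau)$ is $[\delta,\theta](\tau)$. The Gerstenhaber bracket is the commutator of coderivations of the bar construction \cite{St}. After transposing, this reads
\begin{equation}\label{eq:bracket}
\{\theta(\tau),\eta(\tau)\}=[\theta,\eta](\tau).
\end{equation}

\subsection{The Batalin-Vilkovisky algebra structure}\label{sec:connes}
The \emph{cyclic derivative} of a word $w$ with respect to a letter $z$ is
\[
D_zw=\sum_{w=w'zw''}(-1)^{|w'||zw''|}\,w''w'.
\]
Moving $w'$ to the right in each term of the Leibniz rule shows that, for any derivation $\theta$,
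\begin{equation}\label{eq:chain}
\theta(w)\equiv\sum_i\theta(z_i)\,D_{z_i}w \pmod{[\UU,\UU]}.
\end{equation}

Suppose that $A$ satisfies Poincar\'e duality in dimension $d$. Let $y,a_1^*,\dots,a_N^*$ be the basis dual to $1,a_1,\dots,a_N$, so that $y$ spans $A^d$. Duality identifies $\UU\otimes A$ with the dual of the normalized Hochschild chain complex. Connes' operator sends a chain $b_0[b_1|\cdots|b_k]$ to the Koszul-signed sum of the cyclic rotations of $1[b_0|\cdots|b_k]$. The signed sum of the rotations of a word $w\in\UU$ is $\sum_iz_iD_{z_i}w$. Hence the transpose $\Delta$ of Connes' operator (cf.\ \cite{Tr,FT}) vanishes on $\UU\otimes A^{<d}$ and satisfies
\begin{equation}\label{eq:delta}
\Delta(wy)=\sum_i\pm\,(D_{z_i}w)\,a_i^*.
\end{equation}
The remaining signs depend only on $d$, $|w|$ and $|a_i|$, and we will not need their values. Over any field, Connes' operator anticommutes with the Hochschild differential, so $\Delta$ takes cycles to cycles.

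\section{Highly connected manifolds}

From now on $M$ is as in Theorem \ref{thm:main} and $A=H^*(M)$. Write $A=\kk\oplus X\oplus\kk y$, where $y$ is dual to $[M]$ and $X$ is the part in degrees strictly between $0$ and $d$. By Poincar\'e duality $X$ lies in degrees $n,\dots,d-n$. Since $2n>d-n$, we have $X\cdot X\subseteq\kk y$. Thus $x_1,\dots,x_r$ is a basis of $X$, with $r\geq3$ and $x_ix_j=c_{ij}y$.

Apply \S\ref{sec:hh} to the basis $x_1,\dots,x_r,y$, and call the corresponding letters $u_1,\dots,u_r,v$. Then $\tau=\kappa+vy$, where $\kappa=\sum_iu_ix_i$, and
\[
\tau^2=\kappa^2=\sum_{i,j}(-1)^{|x_i||u_j|}c_{ij}u_iu_jy=\omega y.
\]
So \eqref{eq:mc} says that $\delta u_i=0$ and $\delta v=-\omega$. Put $T=\kk\langle u_1,\dots,u_r\rangle$ and $U=T/(\omega)$, and let $\pi\colon\UU\to U$ be the map of dg algebras with $u_i\mapsto u_i$ and $v\mapsto0$. We give the $u_i$ weight $1$ and $v$ weight $2$, and we write $U(m)_j$ for the part of $U$ of weight $m$ and degree $j$.

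\subsection{Formality and the based loop space}

\begin{lemma}\label{lem:formal}
The augmented dg algebras $C^*(M)$ and $A$ are connected by quasi-isomorphisms inducing the identity in cohomology. In characteristic zero, $A$ is also a commutative model of $M$.
\end{lemma}

\begin{proof}
By Kadeishvili's theorem \cite{Ka}, $\bar A$ carries a minimal $A_\infty$-structure $(m_i)_{i\geq2}$ which extends the cup product and is equivalent to the augmentation ideal of $C^*(M)$. The operation $m_i$ has cohomological degree $2-i$. For $i\geq3$ it therefore lands in degrees $\geq i(n-1)+2\geq3n-1>d$, so it vanishes. This proves the first claim. The commutative version is classical \cite[Proposition 2.99]{FOT}.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:words}
\textup{(a)} The map $\pi\colon\UU\to U$ is a quasi-isomorphism.

\textup{(b)} The center of $U$ is $\kk$.

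\textup{(c)} The series $h=\sum\dim U(m)_j\,t^mq^j$ satisfies $\big(1-t\sum_iq^{|u_i|}+t^2q^{d-2}\big)h=1$.
\end{lemma}

\begin{proof}
The claims are unaffected by extending $\kk$ or changing the homogeneous basis of $X$. So let $\kk$ be algebraically closed. Then $X$ contains a non-zero homogeneous element of square zero. Indeed, any element of degree different from $d/2$ will do, and if there is none, we take a non-trivial zero of the quadratic form $x\mapsto x^2$. Use this element as $x_1$, and number the rest of the basis so that $c_{21}\neq0$. Order words of equal length lexicographically, with $u_1>u_2>\dots>u_r$. Since $c_{11}=0$, the largest word in $\omega$ is $u_1u_2$. Call a word in the $u_i$ \emph{reduced} if it does not contain $u_1u_2$.

(a) For a word $w$ in $\UU$, let $\hat w$ be the result of replacing every $v$ by $u_1u_2$. In each weight, filter the finite dimensional complex $\UU$ by $\hat w$. On the associated graded complex, $\delta v$ is a non-zero multiple of $u_1u_2$. The quotient indexed by a word $w_0$ is spanned by the words obtained from $w_0$ by replacing some occurrences of $u_1u_2$ by $v$. These occurrences cannot overlap. So the quotient is, up to a shift, a tensor product of copies of the acyclic complex $\kk v\to\kk u_1u_2$, one for each occurrence.

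Thus only the reduced words contribute to the homology of the associated graded complex. They contain no $v$, while $\delta$ lowers the number of $v$'s by one, so no further cancellation occurs. Hence $H(\UU)$ is concentrated in the part without $v$, where it equals $T/(\omega)$. Moreover, the reduced words form a basis of $U$.

(b) Let $\xi$ be central, homogeneous and of weight $m>0$. Let $S$ be the set of reduced words occurring in $\xi$. Multiplying by $u_3$ on either side preserves reducedness, so $u_3\xi=\pm\xi u_3$ gives $u_3S=Su_3$. Thus every word in $S$ begins with $u_3$, and moving this letter to the end gives another word in $S$. It follows that $\xi$ is a multiple of $u_3^m$. But $u_1u_3^m$ and $u_3^mu_1$ are distinct reduced words, so $\xi=0$.

(c) Putting a letter in front of a reduced word produces either a non-empty reduced word or a word $u_1u_2w$ with $w$ reduced. Each of these arises exactly once. Hence $t\sum_iq^{|u_i|}h=h-1+t^2q^{d-2}h$.
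\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
By Adams' theorem \cite{Ad}, the algebra $H_*(\Omega M)$ is the homology of the dual of $BC^*(M)$, and the homology suspension is given by evaluation on bar words of length one. The bar construction preserves quasi-isomorphisms. So Lemmas \ref{lem:formal} and \ref{lem:words}(a) give $H_*(\Omega M)\cong H(\UU)\cong U$, with $u_i$ dual to $[x_i]$.
\end{proof}

\subsection{Homology of the free loop space}
By Lemma \ref{lem:formal} and Remark \ref{rem:input}, $H_{*+d}(LM)$ is the homology of $\UU\otimes A$. We use (II) in characteristic zero and (I) otherwise. Consider the map of dg algebras
\[
\pi\otimes1\colon\big(\UU\otimes A,\ \delta+[\tau,-]\big)\longrightarrow\big(U\otimes A,\ [\kappa,-]\big).
\]
Filter both sides by $A\supset\bar A\supset\kk y$. The commutator terms vanish on the quotients, so $\pi\otimes1$ is a quasi-isomorphism by Lemma \ref{lem:words}(a). Its target is the complex
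\begin{equation}\label{eq:small}
U\longrightarrow U\otimes X\longrightarrow Uy.
\end{equation}

\begin{proposition}\label{prop:additive}
The assignments $s^{-1}\theta\mapsto\theta(\kappa)=\sum_i\theta(u_i)x_i$ and $s^{-d}u\mapsto uy$ identify $\kk\oplus s^{-1}\Der U/\ad U\oplus s^{-d}U/[U,U]$ with the homology of \eqref{eq:small}. The product is as in Theorem \ref{thm:main}(2).
\end{proposition}

\begin{proof}
The first map is $\xi\mapsto\pm\ad_\xi(\kappa)$. Its kernel is the center, which is $\kk$.

An element of $U\otimes X$ is $\theta(\kappa)$ for a unique derivation $\theta\colon T\to U$. Its differential is $\pm\theta(\kappa^2)=\pm\theta(\omega)y$. So the cycles in $U\otimes X$ are the derivations of $U$, and the boundaries are the inner derivations.

The second map sends $\xi x_j$ to $\pm[\xi,\sum_ic_{ij}u_i]y$. As $(c_{ij})$ is invertible, its image is spanned by the $[\xi,u_i]y$. The identity $[a,bc]=[ab,c]\pm[ca,b]$ and induction on word length show that this span is $[U,U]y$.

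The products are obtained by multiplying in $U\otimes A$, using $x_ix_j=c_{ij}y$ and $\bar Ay=0$.
\end{proof}

\subsection{The Gerstenhaber bracket}
To apply \eqref{eq:bracket} we represent the classes above by derivations of $\UU$ that commute with $\delta$.

For $w\in T$, let $\zeta_w$ be the derivation with $u_i\mapsto0$ and $v\mapsto w$. Then $\zeta_w(\tau)=wy$ represents $s^{-d}\pi(w)$.

Given a homogeneous $\theta\in\Der U$, lift it to a derivation $\tilde\theta$ of $T$. Then $\tilde\theta(\omega)$ lies in $(\omega)=\delta(TvT)$. We may therefore choose $\tilde\theta(v)\in TvT$ so that $[\delta,\tilde\theta]=0$, and $\tilde\theta(\tau)$ then represents $s^{-1}\theta$. Suppose that $|\theta|=0$. Since $n-1\leq|u_i|\leq d-n-1<2(n-1)$, each $\tilde\theta(u_i)$ is linear in the generators. So $\tilde\theta(\omega)$ is an element of $(\omega)$ of weight $2$, that is, $\tilde\theta(\omega)=\lambda(\theta)\omega$. In this case we take $\tilde\theta(v)=\lambda(\theta)v$.

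\begin{lemma}\label{lem:div}
Over any field, $\pi\big(D_v\tilde\theta(v)\big)=\lambda(\theta)$.
\end{lemma}

\begin{proof}
Call the left side $e$. By \eqref{eq:delta}, the cycle $\Delta(\tilde\theta(\tau))$ maps to $\pm e\in U\subset U\otimes A$: we have $y^*=1$, and the terms $D_{u_i}\tilde\theta(v)$ contain $v$ and are killed by $\pi$. So $e$ is a cycle of \eqref{eq:small}. It is therefore central, and hence a scalar. Since $|e|=|\theta|$, it vanishes unless $|\theta|=0$, and in that case it equals $D_v(\lambda(\theta)v)=\lambda(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Only the bracket remains. Clearly $[\zeta_w,\zeta_{w'}]=0$. The commutator $[\tilde\theta,\tilde\eta]$ lifts $[\theta,\eta]$ on $T$ and sends $v$ into $TvT$, so it represents $s^{-1}[\theta,\eta]$. Finally, $[\tilde\theta,\zeta_w]$ kills the $u_i$. By \eqref{eq:chain}, its value on $v$ is
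\[
\tilde\theta(w)-(-1)^{|\theta||\zeta_w|}\zeta_w(\tilde\theta(v))\equiv\tilde\theta(w)-(-1)^{|\theta||\zeta_w|}\,w\,D_v\tilde\theta(v)\pmod{[\UU,\UU]}.
\]
By Lemma \ref{lem:div}, $\pi$ maps the right side to $\theta(u)-\lambda(\theta)u$, where $u=\pi(w)$.
\end{proof}

\begin{remark}\label{rem:euler}
Let $E$ be the Euler derivation, $E(u_i)=u_i$, so that $\lambda(E)=2$. The cycles $x_i$ of \eqref{eq:small} correspond to the derivations $\partial_i=\partial/\partial u_i$, and $[E,\partial_i]=-\partial_i$. Choose $i,j$ with $c_{ij}\neq0$. Then $s^{-1}\partial_i\bullet s^{-1}\partial_j$ is a non-zero multiple of $s^{-d}1$, so the Leibniz rule forces
\[
\{s^{-1}E,s^{-d}1\}=-2\,s^{-d}1.
\]
The formula without $\lambda$ would give $s^{-d}E(1)=0$. Outside characteristic $2$, it therefore does not define a Gerstenhaber algebra. Likewise, by \eqref{eq:bv}, $\Delta$ cannot vanish on both $s^{-1}E$ and $s^{-d}1$. The lifting lemma behind the bracket formula in \cite[\S4.3]{BB} is stated for derivations of positive degree, where $\lambda=0$.
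\end{remark}

\subsection{The BV-operator}

\begin{proposition}\label{prop:bv}
In characteristic zero, $\Delta$ is given by the formulas in Theorem \ref{thm:main}(4), and it maps $\HH^2(m)$ injectively into $\HH^1(m)$ for $m\geq1$.
\end{proposition}

\begin{proof}
By Remark \ref{rem:input}(II), the BV-operator is induced by \eqref{eq:delta}. In particular $\Delta(1)=0$. For $w\in T$ we have $D_vw=0$, and $x_i^*=\sum_\ell c^{-1}_{i\ell}x_\ell$. Hence
\[
\Delta(wy)=\sum_{i,\ell}\pm\,c^{-1}_{i\ell}\,(D_{u_i}w)\,x_\ell.
\]
This is the stated formula on $s^{-d}U/[U,U]$. It shows that $\Delta\HH^2(m)\subseteq\HH^1(m)$ and $\Delta(s^{-d}1)=0$.

The proof of Lemma \ref{lem:div} gives $\Delta(s^{-1}\theta)=\pm\lambda(\theta)$. For $|\theta|=0$, the identity \eqref{eq:bv} with $a=s^{-1}\theta$ and $b=s^{-d}u$ reads
\[
s^{-d}\big(\theta(u)-\lambda(\theta)u\big)=\Delta(s^{-1}\theta)\bullet s^{-d}u-s^{-1}\theta\bullet\Delta(s^{-d}u).
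\]
Taking $u=1$ fixes the sign: $\Delta(s^{-1}\theta)=-\lambda(\theta)$. Now take $\theta=E$ and $u$ of weight $m$. We obtain
\begin{equation}\label{eq:euler}
s^{-1}E\bullet\Delta(s^{-d}u)=-m\,s^{-d}u,
\end{equation}
which proves injectivity.
\end{proof}

\section{Dimension counting}

\begin{proof}[Proof of Theorem \ref{thm:main}(3) and (4)]
Let $\kk$ be arbitrary. The complex \eqref{eq:small} is the direct sum, over $m$ and $j$, of the finite dimensional complexes
\[
U(m-2)_{j-d+2}\longrightarrow\bigoplus_iU(m-1)_{j-d+1+|x_i|}\,x_i\longrightarrow U(m)_j\,y.
\]
Their homology groups in the middle and on the right are $\HH^1(m)_{j-d+1}$ and $\HH^2(m)_{j-d}$. By Poincar\'e duality, the numbers $d-1-|x_i|$ are a permutation of the numbers $|u_i|$. So the Euler characteristic of this summand is the coefficient of $t^mq^j$ in
\[
\Big(t^2q^{d-2}-t\sum_iq^{|u_i|}+1\Big)h.
\]
Let $m\geq3$. This coefficient is zero by Lemma \ref{lem:words}(c), and the first map is injective by Lemma \ref{lem:words}(b). Therefore
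\[
\dim\HH^1(m)_{j-d+1}=\dim\HH^2(m)_{j-d},
\]
which proves (3). In characteristic zero, it follows that the injection of Proposition \ref{prop:bv} is a bijection for $m\geq3$. This completes the proof of (4).
\end{proof}

\end{document}
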